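\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\allowdisplaybreaks

\begin{document}

\title[A short proof of $q$-congruences for multiple $q$-harmonic sums]{A short proof of the $q$-congruences for homogeneous and quasi-homogeneous multiple $q$-harmonic sums}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the eight families of Wolstenholme type $q$-congruences found by Hessami Pilehrood, Hessami Pilehrood and Tauraso for multiple $q$-harmonic sums on strings of ones, twos and threes. The main step identifies a rational function with at most two unknown coefficients, which are found by summing a geometric progression. No duality relation or $q$-binomial identity is needed. The same step proves both parts of the cyclic-sum conjecture of these authors.
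\end{abstract}

\maketitle

\section{Introduction}

Let ${\bf s}=(s_1,\ldots,s_l)$ be a string of positive integers, of depth $l$ and weight $w({\bf s})=s_1+\cdots+s_l$, and let $[k]_q=(1-q^k)/(1-q)$. The strict and the non-strict multiple $q$-harmonic sums on ${\bf s}$ are
$$
H_N^q({\bf s})=\sum_{1\le k_1<\cdots<k_l\le N}\prod_{i=1}^l\frac{q^{(s_i-1)k_i}}{[k_i]_q^{s_i}},\qquad
S_N^q({\bf s})=\sum_{1\le k_1\le\cdots\le k_l\le N}\prod_{i=1}^l\frac{q^{(s_i-1)k_i}}{[k_i]_q^{s_i}}.
$$
Both equal $1$ on the empty string. We write $\{s\}^t$ for the letter $s$ repeated $t$ times.

For a prime $p$, the study of these sums modulo $[p]_q$ goes back to the $q$-analogs of Wolstenholme's theorem due to Andrews \cite{An} and to Shi and Pan \cite{SP}. Dilcher \cite{Di} evaluated sums of depth one by means of the rescaled degenerate Bernoulli numbers $K_j(n)$, given by
\begin{equation}\label{defK}
\frac{n(z-1)}{z^n-1}=\sum_{j\ge0}(-1)^{j-1}K_j(n)(z-1)^j,
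\end{equation}
and Zhao \cite{Zh} treated sums with repeated arguments. The main result of Kh.~Hessami Pilehrood, T.~Hessami Pilehrood and Tauraso \cite{HPT} is the following list of eight congruences, announced in their introduction.

\begin{theorem}\label{main}
Let $p$ be a prime and write $K_j=K_j(p)$.

\noindent Homogeneous sums. If $t\ge0$, then modulo $[p]_q$,
\begin{align}
S_{p-1}^q(\{1\}^t)&\equiv -K_t\,(1-q)^t,\label{S1}\\
H_{p-1}^q(\{2\}^t)&\equiv(-1)^t\binom{p+t}{2t+1}\frac{(1-q)^{2t}}{p(t+1)},\label{H2}\\
S_{p-1}^q(\{2\}^t)&\equiv(1-q)^{2t}\sum_{i=0}^t\left(t\binom{t-1}{i}+(t-1)\binom ti\right)(-1)^iK_{2t-i},\label{S2}\\
H_{p-1}^q(\{3\}^t)&\equiv\frac{(1-q)^{3t}}{(t+1)p^2}\left(\binom{p+2t+1}{3t+2}+\binom{-p+2t+1}{3t+2}\right).\label{H3}
\end{align}
Quasi-homogeneous sums. If $a,b\ge0$ and $t=a+b+1$, then modulo $[p]_q$,
\begin{align}
&H_{p-1}^q(\{1\}^a,2,\{1\}^b)+H_{p-1}^q(\{1\}^b,2,\{1\}^a)\equiv-\binom{p+1}{t+2}\frac{(1-q)^{t+1}}{p},\label{H12}\\
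&S_{p-1}^q(\{1\}^a,2,\{1\}^b)+S_{p-1}^q(\{1\}^b,2,\{1\}^a)\notag\\*
&\qquad\equiv(1-q)^{t+1}\bigl(K_t-K_{t+1}-K_{a+1}K_{b+1}\bigr),\label{S12}\\
&H_{p-1}^q(\{2\}^a,3,\{2\}^b)+H_{p-1}^q(\{2\}^b,3,\{2\}^a)\notag\\*
&\qquad\equiv(-1)^{t-1}\binom{p+t}{2t+1}\frac{(1-q)^{2t+1}}{p(t+1)},\label{H23}\\
&S_{p-1}^q(\{2\}^a,3,\{2\}^b)+S_{p-1}^q(\{2\}^b,3,\{2\}^a)\notag\\*
&\qquad\equiv(1-q)^{2t+1}\sum_{i=0}^t\left(t\binom{t-1}{i}+(t-1)\binom ti\right)(-1)^{i+1}K_{2t-i}.\label{S23}
\end{align}
\end{theorem}

In \cite{HPT} the list is stated for $p>t$ or $p>2t+1$. No such bound is needed here. (We do not adopt the convention of \cite{HPT} that $S_N^q({\bf s})=0$ for $N<l$, which has no effect when $p>t$.)

The known proofs use several different tools. In \cite{HPT}, congruence \eqref{H3} comes from Chebyshev polynomials and a long coefficient computation, and \eqref{S2} from a $q$-binomial identity combined with congruences modulo $[p]_q^2$. Congruences \eqref{S1} and \eqref{S12} rest on Bradley's duality \cite{Br}, and \eqref{H12} on a second duality, for strict sums, established there.

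Bachmann, Takeyama and Tasaka \cite{BTT} found a shorter proof of \eqref{H2} and \eqref{H3}, valid at roots of unity of any order $n$. It uses symmetric functions of the roots of an auxiliary polynomial and a logarithmic generating series over all $n$. They left the analogs of \eqref{H12} and \eqref{H23} as questions. These were answered in \cite{HPT2}, where the first again depends on the duality for strict sums; see also \cite{BIK}. Recently Maesaka \cite{Ma} generalized \eqref{H12} by means of connected sums, Heine's summation and a quasi-shuffle identity of Tanaka and Wakabayashi \cite{TW}.

In this paper, one short argument gives \eqref{H2}, \eqref{H3} and \eqref{H12} together. We add one letter to the string, arrange the summation indices around a circle, and replace $q^k$ by $q^kz$. The result is a rational function of $z^n$ whose numerator has at most two terms, and the required sum is the leading coefficient of its pole at $z=1$. The other five congruences then follow from the factorization of $z^n-1$ and the symmetry $k\mapsto n-k$. The proof quotes no result from the literature; the devices we borrow are credited where they occur.

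Finally, the argument does not depend on the order of the letters. It therefore also proves the cyclic-sum conjecture \cite[Conjecture 1.1]{HPT}, and its version for arbitrary $n$ in \cite{HPT2}.

\begin{theorem}[Cyclic sums]\label{conj}
Let $p$ be a prime, let $d_0,\ldots,d_t\ge0$ be integers with subscripts read modulo $t+1$, and put $d=d_0+\cdots+d_t$. The following hold modulo $[p]_q$.
\begin{itemize}
\item[i)] With $r=d+2t$,
$$
\sum_{i=0}^tH_{p-1}^q(\{1\}^{d_i},2,\{1\}^{d_{i+1}},\ldots,2,\{1\}^{d_{i+t}})\equiv(-1)^t\binom{p+t}{r+1}\frac{(1-q)^r}{p}.
$$
\item[ii)] With $r=2d+3t$,
\begin{multline*}
\sum_{i=0}^tH_{p-1}^q(\{2\}^{d_i},3,\{2\}^{d_{i+1}},\ldots,3,\{2\}^{d_{i+t}})\\
\equiv(-1)^d\left(\binom{p+d+2t+1}{r+2}+\binom{-p+d+2t+1}{r+2}\right)\frac{(1-q)^r}{p^2}.
\end{multline*}
\end{itemize}
\end{theorem}

Part i) was first proved by Maesaka \cite{Ma}. The explicit value in part ii) was conjectured by Li and Wang \cite{LW}, who computed the total over all $(d_0,\ldots,d_t)$ with a given $d$. We know of no earlier proof of part ii).

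\section{Preliminary results about roots of unity}

The polynomial $[p]_q$ is the minimal polynomial of a primitive $p$th root of unity, and none of our denominators vanishes at such a root. Hence each congruence above is equivalent to the equality of its two sides at that root. Primality plays no further role: \emph{from now on $n\ge2$ is any integer, $q$ is a primitive $n$th root of unity, and $K_j=K_j(n)$.} Put
$$
f_s(z)=\frac{z^{s-1}}{(1-z)^s},\qquad
H({\bf s})=\sum_{0<k_1<\cdots<k_l<n}f_{s_1}(q^{k_1})\cdots f_{s_l}(q^{k_l}),
$$
and define $S({\bf s})$ in the same way with $0<k_1\le\cdots\le k_l<n$. Then
$$
H_{n-1}^q({\bf s})=(1-q)^{w({\bf s})}H({\bf s}),\qquad S_{n-1}^q({\bf s})=(1-q)^{w({\bf s})}S({\bf s}),
$$
so it suffices to evaluate $H$ and $S$ and to take $n=p$.

For $m\ge0$, let $\cyc$ denote the sum over all tuples $(k_0,\ldots,k_m)$ of distinct residues modulo $n$ that lie in this cyclic order. Explicitly,
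$$
\cyc=\sum_{k_0=0}^{n-1}\ \sum_{k_0<k_1<\cdots<k_m<k_0+n}.
$$
The rotation that adds $1$ to every $k_i$ permutes these tuples. We write $[z^n]g$ for the coefficient of $z^n$ in a power series $g$.

\begin{lemma}\label{key}
If $g_0,\ldots,g_m$ are power series without constant term, then
$$
[z^n]\cyc g_0(q^{k_0}z)\cdots g_m(q^{k_m}z)=(-1)^m\,n\,[z^n]\,g_0(z)\cdots g_m(z).
$$
\end{lemma}

\begin{proof}
By linearity we may take $g_i=z^{e_i}$ with $e_i\ge1$. Both sides vanish unless $e_0+\cdots+e_m=n$. In that case rotation does not change the summand, so the left-hand side is $n$ times the contribution of $k_0=0$, which is
$$
A(e_1,\ldots,e_m)=\sum_{0<k_1<\cdots<k_m<n}q^{e_1k_1+\cdots+e_mk_m}.
$$
We show by induction on $m$ that $A(e_1,\ldots,e_m)=(-1)^m$ for all positive $e_i$ with $e_1+\cdots+e_m<n$. This is clear for $m=0,1$. For $m\ge2$, put $x=q^{e_m}$. Since $x\ne1$ and $x^n=1$, we have
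$$
\sum_{k_{m-1}<k_m<n}x^{k_m}=\frac{x\cdot x^{k_{m-1}}-1}{1-x},
$$
also when $k_{m-1}=n-1$. Therefore
\begin{align*}
A(e_1,\ldots,e_m)&=\frac{xA(e_1,\ldots,e_{m-2},e_{m-1}+e_m)-A(e_1,\ldots,e_{m-1})}{1-x}\\
&=(-1)^{m-1}\,\frac{x-1}{1-x}=(-1)^m.\qedhere
\end{align*}
\end{proof}

The lemma is a root-of-unity counterpart of the identity of Tanaka and Wakabayashi \cite{TW} used in \cite{Ma}, by which the sum of the cyclic shifts of a word equals, up to sign and modulo products, a single letter.

\section{Cyclic sums}

In this section, we carry out the main step. Reading nested sums off the poles of a periodic function is an idea from Bouillot's theory of multitangent functions \cite{Bo}, which Hirose \cite{Hi} applied to symmetric multiple zeta values. The function $C(z)$ below may be viewed as a finite, cyclic analog of those functions.

\begin{theorem}\label{cyclic}
Let $\sigma\in\{2,3\}$ and $s_0,\ldots,s_m\in\{\sigma-1,\sigma\}$, with at least one $s_i$ equal to $\sigma$ and with subscripts read modulo $m+1$. Put
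$$
w=\sum_{i=0}^m s_i,\qquad e=w-m-1,\qquad
L=\sum_{\substack{0\le i\le m\\ s_i=\sigma}}H(s_{i+1},\ldots,s_{i+m}).
$$
Then
\begin{align*}
L&=\frac{(-1)^{e-1}}{n}\binom{n+e-1}{w-1}&&\text{if $\sigma=2$},\\
L&=\frac{(-1)^{e}}{n^2}\left(\binom{n+e-1}{w-1}+\binom{-n+e-1}{w-1}\right)&&\text{if $\sigma=3$}.
\end{align*}
\end{theorem}

\begin{proof}
Consider the rational function
$$
C(z)=\cyc f_{s_0}(q^{k_0}z)\cdots f_{s_m}(q^{k_m}z).
$$
The factors of each term have their poles at different $n$th roots of unity, and these poles have order at most $\sigma$. So $(1-z^n)^\sigma C(z)$ is a polynomial. It is a polynomial in $z^n$, because $C(qz)=C(z)$ by rotation. Each term of $C$ vanishes at $\infty$, and also at $0$ because some $s_i\ge2$. Hence
\begin{equation}\label{shape}
C(z)=\frac{c_1z^n}{(1-z^n)^2}\quad(\sigma=2),\qquad
C(z)=\frac{c_1z^n+c_2z^{2n}}{(1-z^n)^3}\quad(\sigma=3)
\end{equation}
for some constants $c_1,c_2$. We examine \eqref{shape} at $1$, $\infty$ and $0$.

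\emph{At $z=1$.} Multiply by $(1-z)^\sigma$ and let $z\to1$. A term of $C$ survives only if $k_i=0$ for some (necessarily unique) $i$ with $s_i=\sigma$. For this $i$, the other residues range over $0<k_{i+1}<\cdots<k_{i+m}<n$. Since $(1-z)^\sigma f_\sigma(z)\to1$, the limit is $L$. Thus
\begin{equation}\label{pole}
L=\frac{c_1}{n^2}\quad(\sigma=2),\qquad L=\frac{c_1+c_2}{n^3}\quad(\sigma=3).
\end{equation}

\emph{At $z=\infty$.} The series $g_i(z)=f_{s_i}(1/z)=z/(z-1)^{s_i}$ have no constant term. By \eqref{shape} and Lemma \ref{key} for the primitive root $q^{-1}$,
\begin{align*}
(-1)^\sigma c_{\sigma-1}=[z^n]\,C(1/z)&=(-1)^mn\,[z^n]\frac{z^{m+1}}{(z-1)^w}\\
&=(-1)^{e-1}n\binom{n+e-1}{w-1}.
\end{align*}
Together with \eqref{pole}, this settles the case $\sigma=2$.

\emph{At $z=0$.} If $\sigma=3$, then all $s_i\ge2$, so Lemma \ref{key} also applies to $g_i=f_{s_i}$. It gives
$$
c_1=(-1)^mn\,[z^n]\frac{z^e}{(1-z)^w}=(-1)^mn\binom{n+m}{w-1}=(-1)^en\binom{-n+e-1}{w-1},
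$$
where we used $\binom Nk=(-1)^k\binom{k-N-1}{k}$. Substituting $c_1$ and $c_2$ in \eqref{pole} finishes the proof.
\end{proof}

Theorem \ref{conj} is this statement for the string
$$
(\sigma,\{\sigma-1\}^{d_0},\sigma,\{\sigma-1\}^{d_1},\ldots,\sigma,\{\sigma-1\}^{d_t}).
$$
Indeed, $w=r+\sigma$, while $e=t+1$ for $\sigma=2$ and $e=d+2t+2$ for $\sigma=3$.

\section{Homogeneous sums}

We now prove \eqref{S1}--\eqref{H3}, beginning with the two strict sums.

\begin{theorem}\label{homH}
For every $t\ge0$,
\begin{align*}
H(\{2\}^t)&=\frac{(-1)^t}{n(t+1)}\binom{n+t}{2t+1},\\
H(\{3\}^t)&=\frac{1}{n^2(t+1)}\left(\binom{n+2t+1}{3t+2}+\binom{-n+2t+1}{3t+2}\right).
\end{align*}
\end{theorem}

\begin{proof}
Apply Theorem \ref{cyclic} to the string $\{\sigma\}^{t+1}$, for which $L=(t+1)H(\{\sigma\}^t)$, $w=\sigma(t+1)$ and $e=(\sigma-1)(t+1)$.
\end{proof}

For the non-strict sums, put $x_k=f_1(q^k)=1/(1-q^k)$. From the factorization $\prod_{k=1}^{n-1}(z-q^k)=(z^n-1)/(z-1)$ and from \eqref{defK} with $z=1-u$, we get the well-known product (cf.\ \cite{Zh})
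\begin{equation}\label{kappa}
\kappa(u):=\prod_{k=1}^{n-1}\frac1{1-ux_k}=\frac{nu}{1-(1-u)^n}=-\sum_{j\ge0}K_ju^j.
\end{equation}
The substitution and the coefficient extraction in the next proof are those applied in \cite[Theorem 4.1]{HPT} to the strict sum on $\{2\}^t$. The additional observation is that for the non-strict sum they lead to the derivative of $\kappa(u)/u$.

\begin{theorem}\label{homS}
For every $t\ge0$,
$$
S(\{1\}^t)=-K_t,\qquad S(\{2\}^t)=\sum_{i=0}^t(-1)^i(2t-i-1)\binom tiK_{2t-i}.
$$
\end{theorem}

\begin{proof}
The first formula is the coefficient of $u^t$ in \eqref{kappa}. Next, $f_2(q^k)=x_k^2-x_k$, so
$$
1-\frac{u^2}{1-u}f_2(q^k)=(1-ux_k)\Bigl(1-\frac{u}{u-1}x_k\Bigr).
$$
Taking reciprocals and multiplying over $k$, we obtain
\begin{align*}
\sum_{l\ge0}S(\{2\}^l)\frac{u^{2l}}{(1-u)^l}&=\kappa(u)\,\kappa\Bigl(\frac u{u-1}\Bigr)=\frac{n^2u^2(1-u)^{n-1}}{(1-(1-u)^n)^2}\\
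&=-u^2\frac{d}{du}\frac{\kappa(u)}{u}=\sum_{j\ge0}(j-1)K_ju^j.
\end{align*}
Multiply by $(1-u)^t$ and compare the coefficients of $u^{2t}$. On the left only $l=t$ contributes: a term with $l<t$ becomes a polynomial of degree at most $t+l<2t$, and a term with $l>t$ is divisible by $u^{2t+2}$. On the right we get the stated sum.
\end{proof}

Since $(2t-i-1)\binom ti=t\binom{t-1}{i}+(t-1)\binom ti$, Theorems \ref{homH} and \ref{homS} give \eqref{S1}--\eqref{H3}.

\section{Quasi-homogeneous sums}

It remains to prove \eqref{H12}--\eqref{S23}. Throughout this section $a,b\ge0$ and $t=a+b+1$. The first theorem gives \eqref{H12} and \eqref{S12}.

\begin{theorem}
We have
\begin{align*}
H(\{1\}^a,2,\{1\}^b)+H(\{1\}^b,2,\{1\}^a)&=-\frac1n\binom{n+1}{t+2},\\
S(\{1\}^a,2,\{1\}^b)+S(\{1\}^b,2,\{1\}^a)&=K_t-K_{t+1}-K_{a+1}K_{b+1}.
\end{align*}
\end{theorem}

\begin{proof}
The first formula is Theorem \ref{cyclic} for the string $(2,\{1\}^a,2,\{1\}^b)$, where $\sigma=2$, $w=t+3$ and $e=2$.

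The second follows from the first. With $j$ and $k$ running through $1,\ldots,n-1$, the definition of $\kappa$ gives
\begin{align*}
\sum_{a,b\ge0}S(\{1\}^a,2,\{1\}^b)u^av^b
&=\sum_kf_2(q^k)\prod_{j\le k}\frac1{1-ux_j}\prod_{j\ge k}\frac1{1-vx_j}\\
&=\kappa(u)\kappa(v)\sum_kf_2(q^k)\prod_{j<k}(1-vx_j)\prod_{j>k}(1-ux_j)\\
&=\kappa(u)\kappa(v)\sum_{a,b\ge0}H(\{1\}^b,2,\{1\}^a)(-u)^a(-v)^b.
\end{align*}
Add the same identity with $u$ and $v$ interchanged. By the first formula, the sum we want is the coefficient of $u^av^b$ in
$$
G(u,v)=\kappa(u)\kappa(v)\,\frac{F(u)-F(v)}{u-v},
$$
where, by the binomial theorem and \eqref{kappa},
$$
F(u)=\frac1n\sum_{j\ge0}\binom{n+1}{j+2}(-u)^j=\frac1u-\frac{1-u}{u\,\kappa(u)}.
$$
Substituting the last expression yields
$$
uv\,G(u,v)=-\kappa(u)\kappa(v)+\frac{u\kappa(u)-v\kappa(v)}{u-v}-uv\,\frac{\kappa(u)-\kappa(v)}{u-v}.
$$
By \eqref{kappa}, the coefficients of $u^{a+1}v^{b+1}$ in the three terms, taken with their signs, are $-K_{a+1}K_{b+1}$, $-K_{t+1}$ and $K_t$.
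\end{proof}

For the last two congruences we keep the reflection argument of \cite[Theorem 6.1]{HPT}.

\begin{theorem}\label{reflection}
We have
$$
H(\{2\}^a,3,\{2\}^b)+H(\{2\}^b,3,\{2\}^a)=-H(\{2\}^t),
$$
and the same relation holds for $S$.
\end{theorem}

\begin{proof}
In the first sum replace every $k_i$ by $n-k_i$. This reverses the order of the indices and inverts each $q^{k_i}$. Now use $f_2(1/z)=f_2(z)$ and $f_3(1/z)=-f_3(z)-f_2(z)$.
\end{proof}

Theorem \ref{reflection} turns \eqref{H2} into \eqref{H23} and \eqref{S2} into \eqref{S23}. This completes the proof of Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{An} G.~E.~Andrews, \emph{$q$-analogs of the binomial coefficient congruences of Babbage, Wolstenholme and Glaisher}, Discrete Math. \textbf{204} (1999), 15--25.

\bibitem{BTT} H.~Bachmann, Y.~Takeyama, K.~Tasaka, \emph{Special values of finite multiple harmonic $q$-series at roots of unity}, IRMA Lect. Math. Theor. Phys. \textbf{32}, EMS, 2020, 1--18; arXiv:1807.00411.

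\bibitem{BIK} Y.~Bilu, H.~Ishikawa, T.~Komatsu, \emph{Some explicit values of a $q$-multiple zeta function whose denominator power is not uniform}, arXiv:2512.06672.

\bibitem{Bo} O.~Bouillot, \emph{The algebra of multitangent functions}, J. Algebra \textbf{410} (2014), 148--238.

\bibitem{Br} D.~M.~Bradley, \emph{Duality for finite multiple harmonic $q$-series}, Discrete Math. \textbf{300} (2005), 44--56.

\bibitem{Di} K.~Dilcher, \emph{Determinant expressions for $q$-harmonic congruences and degenerate Bernoulli numbers}, Electron. J. Combin. \textbf{15} (2008), R63.

\bibitem{HPT} Kh.~Hessami Pilehrood, T.~Hessami Pilehrood, R.~Tauraso, \emph{Some $q$-congruences for homogeneous and quasi-homogeneous multiple $q$-harmonic sums}, Ramanujan J. \textbf{43} (2017), 113--139; arXiv:1406.4022 (numbering follows the preprint).

\bibitem{HPT2} Kh.~Hessami Pilehrood, T.~Hessami Pilehrood, R.~Tauraso, \emph{On $3$-$2$-$1$ values of finite multiple harmonic $q$-series at roots of unity}, arXiv:2101.03576.

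\bibitem{Hi} M.~Hirose, \emph{Multitangent functions and symmetric multiple zeta values}, preprint, 2024.

\bibitem{LW} Z.~Li, Z.~Wang, \emph{A note on the sum of finite multiple harmonic $q$-series on $r$-$(r+1)$ indices}, arXiv:2109.04333.

\bibitem{Ma} T.~Maesaka, \emph{An analogue of Hirose's relation for finite multiple harmonic $q$-series at roots of unity}, arXiv:2608.09806.

\bibitem{SP} L.-L.~Shi, H.~Pan, \emph{A $q$-analogue of Wolstenholme's harmonic series congruence}, Amer. Math. Monthly \textbf{114} (2007), 529--531.

\bibitem{TW} T.~Tanaka, N.~Wakabayashi, \emph{An algebraic proof of the cyclic sum formula for multiple zeta values}, J. Algebra \textbf{323} (2010), 766--778.

\bibitem{Zh} J.~Zhao, \emph{On $q$-analog of Wolstenholme type congruences for multiple harmonic sums}, Integers \textbf{13} (2013), A23.

\end{thebibliography}

\end{document}
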